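\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Exit time densities in arbitrary domains]{Exit time densities of Brownian motion in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the density of the Brownian exit time from an arbitrary domain in $\R^n$ by an explicit function of the survival probability, for all times and starting points. The function is optimal as $n\to\infty$. We deduce that the ball has asymptotically the largest density if the survival probability exceeds $e^{-cn}$, where $c=\frac12\log\frac43-\frac18$, and that this constant cannot be increased. We also prove a Harnack inequality in time for the killed process, with the same constant as for the free one and with an optimal range of times.
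\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be Brownian motion in $\R^n$ and let $\tau_D$ be its first exit time from a domain $D$. We denote the survival probability and the exit time density by
$$S_D(t,x)=\p^x(\tau_D>t),\qquad q_D(t,x)=-\partial_tS_D(t,x).$$
For a ball, $\tau_D$ is a hitting time of the Bessel process. Its density has a series expansion \cite{CT,K2}, and two-sided estimates and small time asymptotics were found by Serafin \cite{S1}. The complement of a ball is treated in \cite{BMR}. Precise bounds for the killed transition density were later obtained for the ball \cite{MS} and for convex $C^{1,1}$ domains \cite{S2}. These results depend on the shape of the domain, and their constants depend on the dimension in an unspecified way.

For general domains most of the literature concerns $S_D$. Its behaviour for small times is studied in \cite{BBM,LL}. Vogt \cite{V} bounded it in terms of the bottom of the spectrum $\lambda_1(D)$, and deduced that the ball maximizes $\lambda_1(D)\E^x\tau_D$ to the leading order as $n\to\infty$; see \cite{BMW} for other moments. Time derivatives of heat kernels and of hitting probabilities are estimated in \cite{G,GS} in terms of a priori upper bounds for the heat kernel. Inequalities which compare the derivatives of a solution with the solution itself are due to Li and Yau \cite{LY} and to Hamilton \cite{H}. They rest on curvature assumptions and do not apply to an arbitrary absorbing boundary.

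We ask how large $q_D$ can be when only $S_D$ is known, and whether the Bessel density is the extreme case. Put
\begin{equation}\label{eq:Phi}
\Phi(r)=\begin{cases}
-r-\log(1-r),& r\leq 1/4,\\[2pt]
r-\dfrac12-\log\dfrac{1+\sqrt r}{2},& r\geq 1/4.
\end{cases}
\end{equation}
Our main result (Theorem \ref{thm:density}) is that for every $n\geq1$, every domain $D\subset\R^n$ and all $x\in D$, $t>0$,
\begin{equation}\label{eq:main}
\frac n2\,\Phi\left(\frac{2t\,q_D(t,x)}{n\,S_D(t,x)}\right)\leq\log\frac1{S_D(t,x)}.
\end{equation}
Nothing is assumed about the boundary or the size of $D$. The function $\Phi$ cannot be replaced on $(0,\infty)$ by any larger continuous function which is independent of $n$.

In Theorem \ref{thm:asymp} we determine, up to a factor $1+o(1)$ as $n\to\infty$, the supremum of $t\,q_D$ over all domains with a prescribed value of $S_D$, in the whole range $0<S_D<1$. The two branches of $\Phi$ correspond to two kinds of extremal domains. On the first branch the ball is asymptotically extremal. On the second it is not, and the supremum is approached by flat solids of revolution which are thinner near the rim.

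The point $r=1/4$ has an exact meaning in a fixed dimension as well. We show in Theorem \ref{thm:harnack} that for the killed semigroup $P^D_t$ and every bounded $f\geq0$ the function
$$t\mapsto\left[(t/t_0)^{n/2}\,P_t^D\big(f^{1-t_0/t}\big)(x)\right]^{t/(t-t_0)}$$
is nondecreasing on $(t_0,\frac43t_0]$. It is constant for $D=\R^n$ and a Gaussian $f$, and the number $4/3$ is optimal for each $n\geq3$.

The proof of \eqref{eq:main} uses the process conditioned to survive, which is a Schr\"odinger bridge. Several ingredients are known: the current and osmotic velocities of Nelson \cite{N}, the entropy formula of F\"ollmer \cite{F}, the conservation of energy along a bridge \cite{C}, and the relation between the energy and the time derivative of the cost \cite{CoT}. In \cite{CCG} such tools are combined with the convexity of the entropy along bridges to obtain local inequalities for semigroups under curvature bounds. That convexity is not available in a general domain. In its place we use two lower bounds for the kinetic energy, one from the continuity equation and one from the conservation of energy and the uncertainty principle. Taking the larger of them at each moment leads to a one-dimensional variational problem, whose value is $\Phi$.

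That problem is solved in Section 2, which also lists the facts we need about the killed process and the Bessel process. Section 3 contains the inequalities valid in every dimension. The limit $n\to\infty$ is the subject of Section 4.

\section{Preliminaries}

\subsection{Notation}
A domain is a nonempty connected open set. Our results extend to all open sets by passing to the component of the starting point. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $\chi_n$ stands for the norm of a standard Gaussian vector in $\R^n$.

The function $\Phi$ is convex and of class $C^1$, with $\Phi(0)=\Phi'(0)=0$. Its tangent at $r=\theta/(1+\theta)$ gives
\begin{equation}\label{eq:tangent}
\Phi(r)\geq\theta r-\theta+\log(1+\theta),\qquad r\in\R,\quad -1<\theta\leq 1/3.
\end{equation}
For the ball we will need the function
$$\Phi_\circ(r)=\begin{cases}-r-\log(1-r),& r\leq1/2,\\ r-1+\log2,& r\geq1/2.\end{cases}$$
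We have $\Phi'(r)<\Phi_\circ'(r)$, and hence $\Phi(r)<\Phi_\circ(r)$, for $r>1/4$. Indeed, both second derivatives equal $16/9$ at $1/4$, on $(1/4,1/2)$ the function $\Phi''$ decreases and $\Phi_\circ''$ increases, and $\Phi'<1$ everywhere. The inverses $\Phi^{-1}$ and $\Phi_\circ^{-1}$ are taken on $[0,\infty)$.

\subsection{A variational problem}
Fix $r\neq0$ and define
\begin{align*}
k&=\frac{r(1-2r)}{2(1-r)},& W&=\sqrt{1-r}&&\text{if } r\leq1/4,\\
k&=\frac{\sqrt r}{4(1+\sqrt r)},& W&=\frac1{4\sqrt k}&&\text{if } r>1/4.
\end{align*}
For $w>0$ let
$$m(w)=\frac1{4w^2}-r,\qquad \gamma(w)=\sqrt{\max\{m(w),k\}}.$$
If $r>0$ then $k>0$, and if $r<0$ then $m>|r|>|k|$. In both cases $\gamma>0$.

\begin{lem}\label{lem:var}
We have
\begin{equation}\label{eq:opt}
\int_0^W\frac{dw}{\gamma(w)}=1,\qquad \int_0^W\left(\gamma(w)-\frac1{2w}\right)dw=\frac{\Phi(r)-r}2.
\end{equation}
Moreover, every positive $C^1$ function $w(s)$ on $(0,1)$ with $w(0+)=0$ satisfies
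\begin{equation}\label{eq:var}
\liminf_{\eps\to0}\int_\eps^{1-\eps}\left(\max\{w'^2,m(w)\}-\frac{w'}{2w}\right)ds\geq\frac{\Phi(r)-r}2.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $m(w_0)>0$ and put $\sigma_0=\sqrt{1-4rw_0^2}$. The substitution $\sigma=\sqrt{1-4rw^2}$ gives
\begin{equation}\label{eq:subst}
\begin{split}
\int_0^{w_0}\frac{dw}{\sqrt m}&=\frac{1-\sigma_0}{2r},\\
\int_0^{w_0}\left(\sqrt m-\frac1{2w}\right)dw&=\frac{\sigma_0-1}2-\frac12\log\frac{1+\sigma_0}2.
\end{split}
\end{equation}
If $r\leq1/4$, then $m(W)=(1-2r)^2/(4W^2)\geq k$. Thus $\gamma=\sqrt m$ on $(0,W]$, and \eqref{eq:opt} is \eqref{eq:subst} with $\sigma_0=1-2r$.

If $r>1/4$, then $m=k$ at the point $w_0=2\sigma_0W<W$, where $\sigma_0=1/(1+2\sqrt r)$. The interval $(w_0,W)$ adds
$$\frac{1-2\sigma_0}{4k}\qquad\text{and}\qquad\frac{1-2\sigma_0}4+\frac12\log(2\sigma_0)$$
to the two integrals in \eqref{eq:subst}. The sums are $1$ and $-\frac14-\frac12\log\frac{1+\sqrt r}2$, as required.

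To prove \eqref{eq:var}, let $\ell=\gamma+k/\gamma$, which is positive. We claim that
\begin{equation}\label{eq:calib}
\max\{\xi^2,m(w)\}\geq\ell(w)\xi-k,\qquad \xi\in\R,\quad w>0.
\end{equation}
If $\gamma^2=k$, this follows from $(\xi-\gamma)^2\geq0$. If $\gamma^2=m$, then the right-hand side is at most $m$ for $\xi\leq\gamma$, while for $\xi\geq\gamma$ we have $\xi^2-\ell\xi+k=(\xi-\gamma)(\xi-k/\gamma)\geq0$.

The function $\ell^2-1/(4w^2)$ equals $2k-r+k^2/m$ where $m\geq k$, and $4k-1/(4w^2)$ elsewhere. It is therefore increasing. It vanishes at $W$ by the choice of $k$. Since $\ell-1/(2w)$ is bounded near zero, the function
$$G(w)=\int_0^w\left(\ell(z)-\frac1{2z}\right)dz$$
is well defined, and its minimum is $G(W)=k+(\Phi(r)-r)/2$. By \eqref{eq:calib}, the integral in \eqref{eq:var} is at least $G(W)-G(w(\eps))-k(1-2\eps)$. It remains to let $\eps\to0$.
\end{proof}

\subsection{Killed Brownian motion}
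Let $p(t,x,y)=(2\pi t)^{-n/2}e^{-|x-y|^2/2t}$ and let $p_D\leq p$ be the transition density of the process killed at $\tau_D$. The corresponding semigroups are $P_t$ and $P_t^D$. The kernel $p_D$ is positive and smooth on $(0,\infty)\times D\times D$.

If $D$ is bounded and smooth, then for $t>0$ the function $p_D(t,x,\cdot)$ is smooth up to the boundary. By the Hopf lemma it is comparable to the distance from $\partial D$, locally uniformly in $t$. The same holds for $P_t^Df$ if $f\in C_c^\infty(D)$ is nonnegative and not identically zero.

Every domain is an increasing union of bounded smooth domains $D_j$. Then $p_{D_j}\uparrow p_D$, and by interior parabolic estimates all derivatives converge locally uniformly.

\subsection{Bessel process}
Let $T$ be the exit time from the unit ball for the process started at the centre, and let $\nu=n/2-1$. Then $T$ has the law of a sum of independent exponential variables with parameters $j_{\nu,i}^2/2$, where $j_{\nu,i}$ are the positive zeros of the Bessel function $J_\nu$ \cite{CT,K2}. Consequently, $T$ has a log-concave density, and
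\begin{equation}\label{eq:ifr}
t\mapsto-\log\p(T>t)\ \text{ is convex, with derivative at most } j_{\nu,1}^2/2.
\end{equation}
Recall that $j_{\nu,1}\sim\nu$ as $\nu\to\infty$ \cite{W}. For $n\geq3$, the last exit time $\Lambda$ from the unit ball has the law of $\chi_{n-2}^{-2}$ \cite{Ge}. By the strong Markov property and rotational symmetry, $\Lambda-T$ is independent of $T$.

Let $f_n$ be the density of $\chi_n^2$. For $0<\alpha<1$ choose $c$ with $\p(\chi_n^2\leq c)=\alpha$ and put $I_n(\alpha)=cf_n(c)$, with $I_n(0)=I_n(1)=0$. Since $(cf_n(c))'=\frac12(n-c)f_n(c)$, the function $I_n$ is concave, and
\begin{equation}\label{eq:In}
\tfrac12\,\E[n-\chi_n^2;A]\leq I_n(\p(A))
\end{equation}
for every event $A$, with equality for $A=\{\chi_n^2\leq c\}$. The Chernoff bound gives
\begin{equation}\label{eq:chernoff}
c\geq n-2\sqrt{n\log(1/\alpha)}.
\end{equation}

\section{Formulae and estimates}

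We begin with two inequalities for the killed semigroup. Let $f\geq0$ be a bounded Borel function on $D$ which is not zero almost everywhere. For $x\in D$ and $t>0$ we write
\begin{gather*}
h=-t\,\partial_t\log P_t^Df(x),\qquad
R=\frac{P_t^D(|\cdot-x|^2f)(x)}{t\,P_t^Df(x)},\\
\Ent=\frac{P_t^D(f\log f)(x)}{P_t^Df(x)}-\log P_t^Df(x).
\end{gather*}

\begin{thm}\label{thm:entropy}
Let $D\subset\R^n$, $n\geq1$, be any domain. The function $t\mapsto P_t^Df(x)$ is of class $C^1$ and may be differentiated under the integral sign. Furthermore,
\begin{align}
\frac n2\,\Phi\left(\frac{2h}n\right)&\leq\Ent,\label{eq:ent1}\\
\left|h-\frac{n-R}2\right|&\leq2\Ent.\label{eq:ent2}
\end{align}
\end{thm}

\begin{proof}
Assume first that $D$ is bounded and smooth and that $f\in C_c^\infty(D)$. By translation, scaling and homogeneity we may take $x=0$, $t=1$ and $P_1^Df(0)=1$. For $0<s<1$ and $y\in D$ put
$$g=p_D(s,0,y),\qquad u=P^D_{1-s}f(y),\qquad \rho=gu.$$
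Then $\rho(s,\cdot)$ is a probability density. We denote integration against it by $\av{\cdot}$, or by $\av{\cdot}_s$. Let
$$a=\nabla\log g,\qquad b=\nabla\log u,\qquad v=\tfrac12(b-a).$$
The equations $\partial_sg=\frac12\Delta g$ and $\partial_su=-\frac12\Delta u$ give $\partial_s\rho=-\operatorname{div}(\rho v)$, and clearly $\nabla\rho=\rho(a+b)$.

Both $g$ and $u$ are comparable to $\delta=\operatorname{dist}(y,\partial D)$, locally uniformly in $s\in(0,1)$. Hence $\rho|a|^2$ and $\rho|b|^2$ are bounded, $\rho v=O(\delta)$, and $\log g$, $\log u$ are $O(1+|\log\delta|)$. This justifies the differentiations and integrations by parts below, none of which produces a boundary term.

\emph{Step 1. Identities.} By the semigroup property, $h=-\frac12\int g\Delta u\,dy$ for each $s$. Thus
\begin{equation}\label{eq:energy}
2h=\av{a\cdot b}=\tfrac14\av{|a+b|^2}-\av{|v|^2},\qquad 0<s<1,
\end{equation}
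which is the conservation of energy. Next,
\begin{equation}\label{eq:logs}
\begin{split}
\frac d{ds}\av{\log u}&=\av{v\cdot b}+h=\tfrac12\av{|b|^2},\\
\frac d{ds}\av{\log g}&=\av{v\cdot a}-h=-\tfrac12\av{|a|^2}.
\end{split}
\end{equation}
The average $\av{\log u}_s$ tends to $0$ as $s\to0$ and to $\Ent$ as $s\to1$. Therefore
\begin{equation}\label{eq:follmer}
\Ent=\frac12\int_0^1\av{|b|^2}\,ds.
\end{equation}
Let $H(s)=-\av{\log\rho}$. By \eqref{eq:logs}, $H'=\frac12\av{|a|^2-|b|^2}$, and so
\begin{equation}\label{eq:split}
\tfrac12\av{|b|^2}=h+\av{|v|^2}-\tfrac12H'.
\end{equation}
Finally, define $w(s)>0$ by $nw^2=\av{|y|^2}$. Then
\begin{equation}\label{eq:moments}
\av{y\cdot(a+b)}=-n,\qquad \av{y\cdot v}=nww'.
\end{equation}
Since $u$ is bounded, and continuous at $(0,0)$ with value $1$, we have $w(s)^2/s\to1$ as $s\to0$.

\emph{Step 2. Proof of \eqref{eq:ent1}.} Put $r=2h/n$. As $\Ent\geq0$, we may assume that $r\neq0$. The Cauchy--Schwarz inequality applied to \eqref{eq:moments} gives $\av{|a+b|^2}\geq n/w^2$ and $\av{|v|^2}\geq nw'^2$. Together with \eqref{eq:energy} this yields
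\begin{equation}\label{eq:kinetic}
\av{|v|^2}\geq n\max\left\{w'^2,\ \frac1{4w^2}-r\right\}.
\end{equation}
The Gaussian density has the largest entropy for a given second moment, so $H\leq\frac n2\log(2\pi ew^2)$. In the other direction, $\rho\leq pu$ implies, as $\eps\to0$,
$$H(\eps)\geq\frac n2\log(2\pi\eps)+\frac{nw(\eps)^2}{2\eps}-\av{\log u}_\eps=\frac n2\log\big(2\pi ew(\eps)^2\big)+o(1).$$
It follows that
$$H(1-\eps)-H(\eps)\leq n\int_\eps^{1-\eps}\frac{w'}w\,ds+o(1).$$
We integrate \eqref{eq:split} over $(\eps,1-\eps)$ and use \eqref{eq:follmer} and \eqref{eq:kinetic} to get
$$\Ent\geq h+n\int_\eps^{1-\eps}\left(\max\{w'^2,m(w)\}-\frac{w'}{2w}\right)ds+o(1).$$
By Lemma \ref{lem:var}, $\Ent\geq h+\frac n2(\Phi(r)-r)=\frac n2\Phi(r)$.

\emph{Step 3. Proof of \eqref{eq:ent2}.} Write $p=p(s,0,y)$ and $\tilde a=\nabla\log(g/p)=a+y/s$. From \eqref{eq:moments} we have
\begin{equation}\label{eq:M}
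\frac d{ds}\av{|y|^2}=n+2\av{y\cdot b}=-n-2\av{y\cdot a}.
\end{equation}
Hence $\frac d{ds}\av{\log p}=\av{y\cdot a}/s+\av{|y|^2}/(2s^2)$, and \eqref{eq:logs} gives
$$\frac d{ds}\av{\log(p/g)}=\tfrac12\av{|\tilde a|^2}.$$
Using $g\leq p$ and then Jensen's inequality, we obtain
$$\frac12\int_0^1\av{|\tilde a|^2}\,ds\leq\av{\log(p/g)}_1=\Ent+\av{\log(p/\rho)}_1\leq\Ent.$$
Now multiply the first equality in \eqref{eq:energy} by $s$ and integrate. By \eqref{eq:M},
$$h=\int_0^1s\av{\tilde a\cdot b}\,ds-\int_0^1\av{y\cdot b}\,ds=\int_0^1s\av{\tilde a\cdot b}\,ds+\frac{n-R}2.$$
By the Cauchy--Schwarz inequality and \eqref{eq:follmer}, the last integral is at most $2\Ent$ in absolute value.

\emph{Step 4. The general case.} Exhaustion by bounded smooth domains gives both inequalities for any $D$ and $f\in C_c^\infty(D)$. By mollification they hold for bounded Borel $f$ with compact support in $D$. Take $f=\mathbf 1_A$, with $A$ relatively compact in $D$, and put $P=\int_Ap_D\,dy\leq\int_Ap\,dy$. Then \eqref{eq:ent2} gives
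$$\left|\int_At\,\partial_tp_D(t,x,y)\,dy\right|\leq\frac12\int_A\left(n+\frac{|y-x|^2}t\right)p(t,x,y)\,dy+2P\log\frac1P.$$
Choose sets $A$ on which $\partial_tp_D$ has one sign. We see that $\partial_tp_D(t,x,\cdot)$ is integrable, and that the integral of its modulus outside a large compact subset of $D$ is small, locally uniformly in $t$. This proves the first assertion of the theorem. The two inequalities then extend to all bounded $f$ by dominated convergence.
\end{proof}

The choice $f=1$ leads to the bounds for the exit time density.

\begin{thm}\label{thm:density}
Let $D\subset\R^n$, $n\geq1$, be any domain, and let $x\in D$, $t>0$. Write $S=S_D(t,x)$ and $q=q_D(t,x)$. Then
\begin{equation}\label{eq:dens1}
q\leq\frac{nS}{2t}\,\Phi^{-1}\left(\frac2n\log\frac1S\right)\leq\frac St\left(\sqrt{n\log\frac1S}+\log\frac1S\right).
\end{equation}
Furthermore,
\begin{equation}\label{eq:dens2}
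\left|q-\frac1{2t^2}\,\E^x\left[|B(\tau_D)-x|^2-n\tau_D;\ \tau_D\leq t\right]\right|\leq\frac{2S}t\log\frac1S,
\end{equation}
and
\begin{equation}\label{eq:dens3}
tq\leq I_n(S)+2S\log\frac1S.
\end{equation}
\end{thm}

\begin{proof}
For $f=1$ we have $h=tq/S$ and $\Ent=\log(1/S)$. Thus \eqref{eq:ent1} is \eqref{eq:main}, which is the first inequality in \eqref{eq:dens1}. For $r\geq0$ we have $\Phi'(r)\geq1-(1+2r)^{-1/2}$, because $\Phi'(r)\geq r$ on the first branch and $\Phi'(r)=1-(2\sqrt r+2r)^{-1}$ on the second. Hence $\Phi(r)\geq1+r-\sqrt{1+2r}$, that is, $\Phi^{-1}(z)\leq\sqrt{2z}+z$. This gives the second inequality.

By \eqref{eq:ent2}, the number $tq$ differs by at most $2S\log(1/S)$ from
$$\tfrac12\,\E^x\left[n-|B(t)-x|^2/t;\ \tau_D>t\right].$$
Optional stopping for the martingale $|B(s)-x|^2-ns$ gives \eqref{eq:dens2}, and \eqref{eq:In} gives \eqref{eq:dens3}.
\end{proof}

The first branch of $\Phi$ also yields inequalities in which the constants are attained in every dimension. The passage from \eqref{eq:linear} to monotonicity in the proof is the differentiation argument of Gross \cite{Gr}.

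\begin{thm}\label{thm:harnack}
Let $D\subset\R^n$ be any domain and $x\in D$. For $t>0$ and $-1<\theta\leq1/3$ we have
\begin{equation}\label{eq:mgf}
\int_De^{-\theta t\,\partial_t\log p_D(t,x,y)}\,p_D(t,x,y)\,dy\leq\left(\frac{e^\theta}{1+\theta}\right)^{n/2}.
\end{equation}
For every bounded Borel $f\geq0$ and $t_0>0$, the function
$$M(t)=\left[(t/t_0)^{n/2}\,P_t^D\big(f^{1-t_0/t}\big)(x)\right]^{t/(t-t_0)}$$
is nondecreasing on $(t_0,\frac43t_0]$.

If $D=\R^n$, then \eqref{eq:mgf} is an equality, and $M\equiv1$ for $f(y)=e^{-|y-x|^2/2t_0}$. For each $n\geq3$, neither $1/3$ nor $4/3$ can be replaced by a larger number.
\end{thm}

\begin{proof}
By \eqref{eq:ent1} and \eqref{eq:tangent},
\begin{equation}\label{eq:linear}
\theta h\leq\Ent+\frac n2\big(\theta-\log(1+\theta)\big).
\end{equation}
Take $f=\mathbf 1_A\exp(-\theta t\,\partial_t\log p_D(t,x,\cdot))$ for a fixed $t$, with $A\subset D$ compact. Then $\Ent=\theta h-\log P_t^Df(x)$, and letting $A\uparrow D$ we get \eqref{eq:mgf}. Conversely, for any $\theta>-1$, Jensen's inequality shows that \eqref{eq:mgf} implies \eqref{eq:linear} for all $f$.

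Now let $f$ be not zero almost everywhere, let $t=(1+\theta)t_0$ with $\theta>0$, and let $h$ and $\Ent$ be associated with the function $f^{1-t_0/t}$. Differentiation gives
$$t\,\frac{M'(t)}{M(t)}=\frac{1+\theta}{\theta^2}\left[\Ent+\frac n2\big(\theta-\log(1+\theta)\big)-\theta h\right].$$
Thus \eqref{eq:linear} implies $M'(t)\geq0$. The statements about $\R^n$ are Gaussian integrals.

It remains to prove optimality. By the above, it suffices to take $x=0$, $t_0=1$ and $4/3<t_1<t_2<2$, and to find $D$ and $f$ with $M(t_2)<M(t_1)$. Let $f(y)=e^{-|y|^2/2}$ and $\kappa=1-1/t$. Let $D$ be the complement of the closed ball with centre $z\neq0$ and small radius $\delta$. The strong Markov property gives
$$P_t^Df^\kappa(0)=t^{-n/2}-\E^0\left[P_{t-\tau_D}f^\kappa(B(\tau_D));\ \tau_D\leq t\right].$$
For $\nu=n/2-1$ and $\lambda>0$ we have (see \cite{K1})
$$\E^0e^{-\lambda^2\tau_D/2}=\frac{\delta^\nu K_\nu(\lambda|z|)}{|z|^\nu K_\nu(\lambda\delta)}.$$
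Hence, as $\delta\to0$, the measures $\delta^{2-n}\p^0(\tau_D\in ds)$ on $(0,\infty)$ converge weakly to $c_n\,p(s,0,z)\,ds$ with some $c_n>0$. For fixed $1<t<2$ this yields
$$\log M(t)=-c_n\delta^{n-2}\left(\frac{\mu(t)}{\kappa}+o(1)\right),$$
where
$$\mu(t)=t^{n/2}\int_0^tp(s,0,z)P_{t-s}f^\kappa(z)\,ds=\int_0^tp(\beta(s),0,z)\,ds$$
and $\beta(s)=s-s^2(t-1)/t^2$. The function $\beta$ increases from $0$ to $1$ on $[0,t]$, and $\beta'\geq\beta'(t)=(2-t)/t$. As $|z|\to\infty$, the integral concentrates at $s=t$, so
$$\frac{\mu(t)}\kappa\sim\frac{t^2}{(2-t)(t-1)}\int_0^1p(s,0,z)\,ds.$$
The fraction on the right is strictly increasing on $(4/3,2)$. Taking $|z|$ large and then $\delta$ small, we obtain $M(t_2)<M(t_1)$.
\end{proof}

\section{Asymptotics}

For $0<\alpha<1$ let
$$\Psi_n(\alpha)=\sup\left\{t\,q_D(t,x):\ D\subset\R^n,\ x\in D,\ t>0,\ S_D(t,x)=\alpha\right\}.$$
Let $\Psi_n^\circ(\alpha)$ be the value of $t\,q_D(t,x)$ when $D$ is a ball centred at $x$ and $S_D(t,x)=\alpha$. By scaling, it does not depend on the radius.

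To construct extremal domains we realize the optimal path of Lemma \ref{lem:var} by a Bessel process with killing. We consider two sets of data:
\begin{itemize}
\item[(i)] $r>0$, $W$ and $\gamma$ are as in Lemma \ref{lem:var}, and $A=\Phi(r)/2$;
\item[(ii)] $0<r<1/2$, $W=\sqrt{1-r}$, $\gamma=\sqrt m$, and $A=\Phi_\circ(r)/2$.
\end{itemize}
In both cases put $U=(\gamma^2-m)/2$. This is a nonnegative Lipschitz function on $[0,W]$ which vanishes near zero, and it vanishes identically in case (ii). With $X_s=|B(s)|/\sqrt n$, define
$$Z_n(t)=\E^0\left[\exp\left(-n\int_0^tU(X_s)\,ds\right);\ \max_{s\leq t}X_s<W\right].$$

\begin{lem}\label{lem:ld}
In both cases we have
\begin{align*}
\limsup_{n\to\infty}\frac1n\log Z_n(t)&\leq-A-\frac r2(t-1),&&t>0,\\
\liminf_{n\to\infty}\frac1n\log Z_n(t)&\geq-A,&&0<t<1.
\end{align*}
\end{lem}

\begin{proof}
Let $\varphi(w)=\int_0^w(\gamma(z)-\frac1{2z})\,dz$. This function is nonincreasing on $[0,W]$, piecewise smooth with a Lipschitz derivative, and a smooth function of $w^2$ near zero. By \eqref{eq:opt} in case (i) and by \eqref{eq:subst} in case (ii), $\varphi(W)=A-r/2$, and the solution of $w_*'=\gamma(w_*)$, $w_*(0+)=0$, reaches $W$ at time $1$.

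For $F(y)=\exp(n\varphi(w))$ with $w=|y|/\sqrt n\leq W$, we have
$$\frac{\Delta F}{2F}=\frac n2\left(\varphi'^2+\frac{\varphi'}w\right)+O(1)=n\left(U-\frac r2\right)+O(1),$$
uniformly in $w$. Let $\tilde\E$ refer to Brownian motion with drift $\nabla\log F$, stopped when $X$ reaches $W$. The It\^o and Girsanov formulae give
$$Z_n(t)=e^{-nrt/2+O(t)}\,\tilde\E\left[e^{-n\varphi(X_t)};\ \max_{s\leq t}X_s<W\right].$$
The first assertion follows from $\varphi\geq\varphi(W)$.

Under the new measure, $X^2$ has drift $2X\gamma(X)$, which is a Lipschitz function of $X^2$. Its martingale part has quadratic variation at most $4W^2s/n$ at time $s$. By Gronwall's lemma, $X\to w_*$ in probability, uniformly on $[0,t]$, for every $t<1$. Therefore $\frac1n\log Z_n(t)\to-rt/2-\varphi(w_*(t))$. This limit is nonincreasing in $t$, because $Z_n$ is, and it tends to $-A$ as $t\uparrow1$.
\end{proof}

\begin{thm}\label{thm:asymp}
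Let $\alpha_n\in(0,1)$ and $L_n=\log(1/\alpha_n)$. Suppose that $2L_n/n\to\lambda\in[0,\infty]$.
\begin{itemize}
\item[(a)] If $\lambda=0$, then $\Psi_n(\alpha_n)\sim\Psi_n^\circ(\alpha_n)\sim I_n(\alpha_n)$.
\item[(b)] If $0<\lambda<\infty$, then
$$\Psi_n(\alpha_n)\sim\frac n2\,\alpha_n\Phi^{-1}(\lambda),\qquad \Psi^\circ_n(\alpha_n)\sim\frac n2\,\alpha_n\Phi_\circ^{-1}(\lambda).$$
\item[(c)] If $\lambda=\infty$, then $\Psi_n(\alpha_n)\sim\Psi_n^\circ(\alpha_n)\sim\alpha_nL_n$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Part (b), general domains.} The upper bound is \eqref{eq:dens1}. For the lower bound fix $0<r'<r<\Phi^{-1}(\lambda)$ and take the data (i), so that $A<\lambda/2$. For $\eta>0$ let
$$D_n=\left\{(y,z)\in\R^n\times\R:\ |y|<W\sqrt n,\ \ |z|<\frac{\pi}{\sqrt{8n\,(U(|y|/\sqrt n)+\eta)}}\right\}.$$
We claim that for all $t,K>0$ there are $c,C>0$ such that, for large $n$,
\begin{equation}\label{eq:thin}
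c\,e^{-2n\eta t}\left(Z_n(t)-e^{-Kn}\right)\leq S_{D_n}(t,0)\leq C\,Z_n(t)+e^{-Kn}.
\end{equation}

This is the usual argument for small deviations \cite{M}. Divide $[0,t]$ into $N$ equal intervals, and let $X$ be formed from the first $n$ coordinates. Until $X$ reaches $W$, the process $X_s^2-s$ is a martingale whose quadratic variation grows at rate at most $4W^2/n$. Also, $U(X)$ is a Lipschitz function of $X^2$. By the exponential martingale inequality we can fix $N$ so that, for large $n$, the following event has probability at most $e^{-Kn}$: $X$ stays below $W$ and $U(X)$ oscillates by more than $\eta$ on one of the intervals.

Condition on a path of $X$ which stays below $W$ and lies outside this event. Let $U_i^-$ and $U_i^+$ be the extreme values of $U(X)$ on the $i$-th interval. The principal eigenvalue of $-\frac12\partial_z^2$ on $(-d,d)$ is $\pi^2/(8d^2)$, and we use the eigenfunction expansion on such intervals. From any starting point, the last coordinate survives the $i$-th time interval with probability at most $\frac4\pi\exp(-n(U_i^-+\eta)t/N)$. Let $Q$ be the middle half of the shortest vertical section of $D_n$. Starting in $Q$, the last coordinate survives that time interval and ends in $Q$ with probability at least $c'\exp(-n(U_i^++\eta)t/N)$ for large $n$, where $c'>0$ depends only on $\eta$ and $\max U$. On the $i$-th interval we have $U_i^-+\eta\geq U(X)$ and $U_i^++\eta\leq U(X)+2\eta$. The Markov property now gives \eqref{eq:thin}.

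Take a small $\delta>0$, and put $\eta=\delta^2$ and $V_n(t)=-\log S_{D_n}(t,0)$. By \eqref{eq:thin} with a large $K$ and by Lemma \ref{lem:ld}, for large $n$,
$$V_n(1-\delta^2)\leq n(A+3\delta^2),\qquad V_n(1+\delta)\geq n(A+r\delta/2-\delta^2).$$
If $\delta$ is small enough, there is therefore a first point $t_n\in[1-\delta^2,1+\delta]$ at which $V_n'\geq nr'/2$. At this point
$$V_n(t_n)\leq n(A+3\delta^2+r\delta)<L_{n+2},$$
again for small $\delta$ and large $n$. Hence we can choose $d>0$ so that the domain $D_n\times(-d,d)\subset\R^{n+2}$ has survival probability exactly $\alpha_{n+2}$ at $(t_n,0)$. The quotient $q/S$ is additive under products, so
$$\Psi_{n+2}(\alpha_{n+2})\geq\alpha_{n+2}\,t_nV_n'(t_n)\geq\frac n2\,\alpha_{n+2}(1-\delta^2)r'.$$
We conclude by letting $\delta\to0$ and $r'\uparrow\Phi^{-1}(\lambda)$.

\emph{Part (b), the ball.} Now let $V_n(t)=-\log\p(nT>t)$, which corresponds to the ball of radius $\sqrt n$. With the data (ii), scaling gives $Z_n(t)=\exp(-V_n(t/(1-r)))$. Since $r\in(0,1/2)$ is arbitrary, Lemma \ref{lem:ld} implies
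$$V_n(t)/n\to V(t):=\tfrac12\Phi_\circ(1-1/t),\qquad 1<t<2.$$
Here $V'(2-)=1/8$. By \eqref{eq:ifr}, $V_n$ is convex and $V_n'/n\leq j_{\nu,1}^2/(2n^2)\to1/8$. It follows that for $t\geq2$
$$V_n(t)/n\to V(t):=V(2-)+(t-2)/8=\tfrac12\Phi_\circ(t/4).$$
The function $V$ is of class $C^1$, increases strictly from $0$ to $\infty$ on $(1,\infty)$, and satisfies $2V(t)=\Phi_\circ(2tV'(t))$. If $V_n(t_n)=L_n$, then $t_n\to t$, where $2V(t)=\lambda$. By convexity, $V_n'(t_n)/n\to V'(t)$. Thus $\Psi_n^\circ(\alpha_n)=\alpha_nt_nV_n'(t_n)\sim\frac n2\alpha_n\Phi_\circ^{-1}(\lambda)$.

\emph{Part (c).} Convexity and $V_n(0)=0$ give $tV_n'(t)\geq V_n(t)$. Together with \eqref{eq:dens1} this yields
$$\alpha_nL_n\leq\Psi_n^\circ(\alpha_n)\leq\Psi_n(\alpha_n)\leq\alpha_n\big(L_n+\sqrt{nL_n}\big).$$

\emph{Part (a).} We drop the index in $\alpha_n$ and $L_n$. In view of \eqref{eq:dens3}, it suffices to show that
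\begin{equation}\label{eq:parta}
\alpha L=o(I_n(\alpha))\qquad\text{and}\qquad\Psi_n^\circ(\alpha)\geq(1-o(1))I_n(\alpha).
\end{equation}
By concavity, $I_n(\alpha)\geq2I_n(1/2)\min\{\alpha,1-\alpha\}$, and $I_n(1/2)\sim\sqrt{n/4\pi}$ by the central limit theorem. This proves the first relation when $L\leq1$, since then $\alpha L\leq\min\{\alpha,1-\alpha\}$.

For $L>1$ let $c$ be as in \eqref{eq:chernoff}. The distribution function of $\chi_n^2$ is log-concave and its median is at most $n$. Hence
$$\frac{I_n(\alpha)}{\alpha L}=\frac{cf_n(c)}{\alpha L}\geq\frac{c\,(L-\log2)}{(n-c)L}\geq(1-\log2)\,\frac{n-2\sqrt{nL}}{2\sqrt{nL}}\to\infty.$$

For the second relation we compare $T$ with the last exit time $\Lambda$, following \cite{LT}. Let $S(t)=\p(T>t)$ and write the density of $T$ as $\omega(S(t))$, with $\omega(1)=0$. Log-concavity of the density means that $\omega$ is concave. By Jensen's inequality, the density of $\Lambda$ at $t$ is
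\begin{equation}\label{eq:disp}
\E\,\omega\big(S(t-(\Lambda-T))\big)\leq\omega\big(\p(\Lambda>t)\big).
\end{equation}
Define $\xi$ and $\zeta$ by
$$\p^0\Big(\max_{s\leq1}|B(s)|<\xi\Big)=\alpha=\p(\chi_{n-2}<\zeta).$$
Then $\Psi_n^\circ(\alpha)=\xi^{-2}\omega(\alpha)$, and \eqref{eq:disp} at $t=\zeta^{-2}$ reads $\zeta^2I_{n-2}(\alpha)\leq\omega(\alpha)$.

If $\chi_{n-2}$ is formed from $n-2$ of the coordinates which define $\chi_n$, then $\E[\chi_{n-2}^2\mid\chi_n]=(1-\frac2n)\chi_n^2$. So \eqref{eq:In} gives $I_{n-2}\geq(1-\frac2n)I_n$, and
$$\Psi_n^\circ(\alpha)\geq\left(1-\frac2n\right)\frac{\zeta^2}{\xi^2}\,I_n(\alpha).$$
By \eqref{eq:chernoff}, $\zeta\geq(1-o(1))\sqrt n$. It is thus enough to check that $\xi\leq\max\{\sqrt n,\zeta\}+4$. For $z\geq\sqrt n$, the ratio of the density of $\chi_{n-2}$ at $z$ to the density of $\chi_n$ at $z+4$ is
$$\frac{n-2}{z^2}\left(1+\frac4z\right)^{1-n}e^{4z+8}\geq\frac{n-2}{z^2}\,e^{4(z-\sqrt n)+8}\geq2.$$
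If $\xi\geq\sqrt n+4$, then L\'evy's inequality gives
$$1-\alpha\leq2\,\p(\chi_n\geq\xi)\leq\p(\chi_{n-2}\geq\xi-4),$$
and so $\xi-4\leq\zeta$. This proves \eqref{eq:parta}.
\end{proof}

Part (b) shows that $\Phi$ in \eqref{eq:main} cannot be improved. Since $\Phi=\Phi_\circ$ on $[0,1/4]$ and $\Phi<\Phi_\circ$ on $(1/4,\infty)$, we also obtain the exact range in which the Bessel density is asymptotically extremal.

\begin{cor}\label{cor:ball}
Under the assumptions of Theorem \ref{thm:asymp}, $\Psi_n(\alpha_n)\sim\Psi_n^\circ(\alpha_n)$ holds if and only if $\lambda\leq\log\frac43-\frac14$ or $\lambda=\infty$. Moreover,
$$\sup_{D\subset\R^n}\ \sup_{x\in D,\ t>0}t\,q_D(t,x)\sim\sqrt{\frac n{4\pi}}.$$
\end{cor}

\begin{proof}
Only the last statement needs an argument. The upper bound follows from \eqref{eq:dens3}, because $\max I_n=nf_n(n)\sim\sqrt{n/4\pi}$. The lower bound is part (a) with $\alpha_n=1/2$.
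\end{proof}

\begin{rem*}
We do not determine $\Psi_n$ exactly for a fixed $n$, and the identity $\Psi_n=\Psi_n^\circ$ is false already in the plane. Indeed, it would imply that the ratio of the quantiles of $\tau_D$ and $T$ is nondecreasing. That ratio would then be bounded by its limit, which is the inverse ratio of the principal eigenvalues, so the disc would maximize $\lambda_1(D)\E^x\tau_D$ among bounded domains. The equilateral triangle gives a larger value; see \cite{V}.
\end{rem*}

\begin{thebibliography}{99}

\bibitem{BMW} R. Ba\~nuelos, P. Mariano, J. Wang, \emph{Bounds for exit times of Brownian motion and the first Dirichlet eigenvalue for the Laplacian}, arXiv:2003.06867.

\bibitem{BBM} D. Betsakos, M. Boudabra, G. Markowsky, \emph{On the duration of stays of Brownian motion in domains in Euclidean space}, arXiv:2105.08216.

\bibitem{BMR} T. Byczkowski, J. Ma{\l}ecki, M. Ryznar, \emph{Hitting times of Bessel processes}, Potential Anal. 38 (2013).

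\bibitem{CT} Z. Ciesielski, S. J. Taylor, \emph{First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path}, Trans. Amer. Math. Soc. 103 (1962).

\bibitem{CCG} G. Clerc, G. Conforti, I. Gentil, \emph{On the variational interpretation of local logarithmic Sobolev inequalities}, arXiv:2011.05207.

\bibitem{C} G. Conforti, \emph{A second order equation for Schr\"odinger bridges with applications to the hot gas experiment and entropic transportation cost}, Probab. Theory Related Fields 174 (2019).

\bibitem{CoT} G. Conforti, L. Tamanini, \emph{A formula for the time derivative of the entropic cost and applications}, arXiv:1912.10555.

\bibitem{F} H. F\"ollmer, \emph{Time reversal on Wiener space}, in: Lecture Notes in Math. 1158, Springer, 1986.

\bibitem{Ge} R. K. Getoor, \emph{The Brownian escape process}, Ann. Probab. 7 (1979).

\bibitem{G} A. Grigor'yan, \emph{Upper bounds of derivatives of the heat kernel on an arbitrary complete manifold}, J. Funct. Anal. 127 (1995).

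\bibitem{GS} A. Grigor'yan, L. Saloff-Coste, \emph{Hitting probabilities for Brownian motion on Riemannian manifolds}, J. Math. Pures Appl. 81 (2002).

\bibitem{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975).

\bibitem{H} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. 1 (1993).

\bibitem{K1} J. T. Kent, \emph{Some probabilistic properties of Bessel functions}, Ann. Probab. 6 (1978).

\bibitem{K2} J. T. Kent, \emph{Eigenvalue expansions for diffusion hitting times}, Z. Wahrsch. Verw. Gebiete 52 (1980).

\bibitem{LT} T. Lewis, J. W. Thompson, \emph{Dispersive distributions, and the connection between dispersivity and strong unimodality}, J. Appl. Probab. 18 (1981).

\bibitem{LL} L. Li, S. Lou, \emph{On hitting time distributions of Markov processes with sub-Gaussian heat kernel bounds}, arXiv:2608.16170.

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

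\bibitem{MS} J. Ma{\l}ecki, G. Serafin, \emph{Dirichlet heat kernel for the Laplacian in a ball}, Potential Anal. 52 (2020).

\bibitem{M} A. A. Mogul'skii, \emph{Small deviations in a space of trajectories}, Theory Probab. Appl. 19 (1974).

\bibitem{N} E. Nelson, \emph{Dynamical Theories of Brownian Motion}, Princeton University Press, 1967.

\bibitem{S1} G. Serafin, \emph{Exit times densities of the Bessel process}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem{S2} G. Serafin, \emph{Laplace Dirichlet heat kernels in convex domains}, J. Differential Equations 314 (2022).

\bibitem{V} H. Vogt, \emph{$L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds}, arXiv:1611.03676.

\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
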